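\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Exact $p$-soups and near extremal black branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-soup proposal identifies a near extremal black $p$-brane with a strongly coupled bound state of $N$ elementary branes. It rests on estimates that leave all rational coefficients open, and that assume how large the bound state is and how fast its constituents move. We study stationary bound states of the same theory at large $N$, to all orders in the gravitational coupling, and obtain identities and sharp inequalities in place of these estimates. An exact virial theorem gives the black brane equation of state, together with its correction from world volume gradients. A spherical soup of rigid branes always straddles a radius that we find in closed form. Its exterior is exactly the black brane if and only if all the branes have the same energy. The coefficient in the estimate of the energy then lies between $1/2$ and $(n-1)/n$, where $n$ is the number of transverse dimensions. The relations $\Phi\sim z_h$ and $\partial\Phi\sim\pi T\Phi$, with $T$ the Hawking temperature, follow with explicit constants. We construct such soups for every $n\ge3$. They are not Boltzmann ensembles, and we do not derive the entropy by counting states.
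\end{abstract}

\section{Introduction}

Supersymmetry allows the entropy of certain black holes to be counted at weak coupling \cite{SV}. What a hot black hole is made of, at the coupling where it exists, is much less clear. Matrix theory suggested that it is a virialised bound state of branes \cite{HM,BFKS}. Building on gauge theory arguments \cite{Smilga,Wiseman,MS1}, Morita, Shiba, Wiseman and Withers turned this into a proposal for all near extremal $p$-branes \cite{soup}. They considered the moduli theory for the positions $\vec\Phi$ of $N$ gravitating branes in $n$ transverse dimensions, and argued that its bound state, the $p$-soup, obeys
\begin{equation}\label{estimates}
\epsilon\sim\frac{\Omega}{\kappa^2}\,\Phi^{n-2},\qquad \Phi\sim z_h,\qquad \partial\Phi\sim\pi T\Phi .
\end{equation}
Here $\epsilon$ is the energy density above extremality, $z_h$ is the horizon radius, $T$ is the temperature, $\kappa^2$ is the gravitational coupling and $\Omega$ is the volume of the unit $(n-1)$-sphere. The first relation comes from balancing two terms in the action, and the other two are assumptions. Together they reproduce the black brane thermodynamics up to numerical factors.

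The method has since been applied to other phases of super Yang-Mills theory \cite{tool} and to intersecting branes \cite{MS2}, and the scaling symmetry behind its exponents has been clarified \cite{BM}. As far as we know it has remained a method of estimation. The obstacle is that every order in $\kappa^2$ contributes equally, including graviton self-interactions that have not been computed for general $p$.

Our aim is to remove this obstacle for stationary states at large $N$. We do not integrate out the supergravity fields. We solve for them together with the motion of the branes, which sums all orders at once.

Several ideas that we use are due to others. The description of a 0-brane as a null particle of fixed longitudinal momentum is that of \cite{BBPT}, and the map from neutral vacuum solutions to near extremal ones is developed in \cite{HO}. Shells of branes at rest or in collapse were studied in \cite{KLT,GR}. Our equal energy soups turn out to be boosted stars of radiation. For such stars the sharp upper bound on compactness is due to Andr\'easson \cite{And} in four dimensions, following Buchdahl \cite{Buch}, and to Wright \cite{Wright} in higher dimensions. In four dimensions they are known to exist \cite{AFT} and to end at or inside their photon sphere \cite{Bondi,AR}, a limit reached by the null clusters of \cite{RS}. A general soup is not of this type, and we are not aware of earlier versions of the results below that cover it.

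\subsection{The difference between an estimate and a bound state}

Call a brane \emph{rigid} if its position depends only on time. For rigid branes the first two terms of the moduli Lagrangian are the kinetic energy $L_0$ and an interaction $L_2\propto\sum v^4/r^{n-2}$. Both are positive. If we keep only these terms, rescaling the positions gives the virial theorem
\begin{equation}
2\av{L_0}=(n-6)\av{L_2},
\end{equation}
whose Euclidean form appears in \cite{tool}. For $n\le6$ it has no solution with moving branes. Thus for D3-branes, M5-branes and the four dimensional example of \cite{soup}, even the existence of a rigid bound state depends on the higher orders.

The full theory has bound states for every $n\ge3$. Let $z_h$, $T$ and $s$ be the horizon radius, Hawking temperature and entropy density of the black brane with the same $N$ and $\epsilon$. The simplest bound state is a hollow sphere with $R^{n-2}=\frac{n^2}{4(n-1)}z_h^{n-2}$, around which the branes circle in all directions with speed $4\pi Tz_h/n$. For general stationary soups we will show the following.
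\begin{enumerate}
\item The energy and pressure obey the exact virial relations \eqref{virial}. These allow arbitrary world volume gradients and need no symmetry in the transverse space. For rigid branes they give the black brane equation of state and the identity $Ts=\sum\dot{\vec\Phi}\cdot\partial L/\partial\dot{\vec\Phi}$.
\item A spherical soup of rigid branes has inner and outer radii with $R_{\rm in}\le R_*\le R_{\rm out}$. The radius $R_*$ is given in \eqref{Rstar} by $\epsilon$ and one number $\Delta\ge1$, which measures the spread of the brane energies.
\item The field outside such a soup is that of the black brane if and only if all its branes have the same energy. In that case
\begin{equation}\label{window}
\frac12\;\le\;\frac{\kappa^2\epsilon}{\Omega\,R_{\rm out}^{\,n-2}}\;\le\;\frac{n-1}{n},
\end{equation}
and both limits are attained. The other two relations in \eqref{estimates} become the inequalities \eqref{rms} and \eqref{freq}.
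\end{enumerate}

In section \ref{sec:model} we set up the all orders theory and recall the black brane. We derive these statements in section \ref{sec:exact}, and discuss what they do and do not establish in section \ref{sec:disc}. The appendices contain the dimensional reduction, a monotonicity formula and the explicit solutions.

\section{Supergravity coupled to a soup of branes}\label{sec:model}

We work in $D=1+p+n$ dimensions with $n\ge3$, and abbreviate
\begin{equation}
k=n-2,\qquad m=n-1 .
\end{equation}
The model is that of \cite{soup,DKL},
\begin{align}
I={}&\frac1{2\kappa^2}\int d^Dx\sqrt{-g_D}\Big(R-\frac12(\partial\phi)^2-\frac{e^{a\phi}}{2(p+2)!}F_{p+2}^2\Big)\nonumber\\
&-\mu\sum_{\rm branes}\Big(\int e^{-a\phi/2}\sqrt{-\det g_{\rm ind}}-\int A_{p+1}\Big),
\end{align}
with tension $\mu$ and $a^2=4-2(p+1)k/(D-2)\ge0$.\footnote{Given the sign in front of $\phi$ in the $F^2$ term, the no-force condition requires the factor $e^{-a\phi/2}$ in the tension. The opposite exponent is printed in \cite{soup}.}

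At large $N$ with $N\mu\kappa^2$ fixed, a single brane does not affect the fields. By a \emph{soup} we therefore mean an ensemble of brane motions, confined to a bounded region of the transverse space, with two properties. Each brane solves its equation of motion in one common set of fields, and these fields solve the supergravity equations with the averaged sources. We take this mean field problem as the definition of the large $N$ theory, and write $\av{\cdot}$ for the average over branes.

We require the ensemble to be invariant under world volume translations, time reversal and $O(p)$, and we exclude the vacua in which all branes are at rest. The fields are regular and horizon free on the transverse $\mathbb R^n$. We do allow finitely many thin shells, with the usual junction conditions.

\subsection{The moduli theory to all orders}

The most general fields with these symmetries can be written
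\begin{gather}
ds^2=e^{2\lambda}\Big[H^{-1}\big(-W^2dt^2+e^{2a\chi}dx^idx^i\big)+g_{IJ}dz^Idz^J\Big],\qquad
A_{p+1}=\mathcal A\,dt\wedge d^px,\nonumber\\
2\lambda=\frac{(p+1)\ln H-2pa\chi}{D-2},\qquad
\phi=\frac a2\ln H+\frac{2pk}{D-2}\,\chi ,\label{ansatz}
\end{gather}
where everything depends only on the $z^I$. The field $\chi$ is absent for $p=0$. We measure all transverse lengths and speeds with $g_{IJ}$, which is the metric used in \cite{soup} to define $z_h$.

Now introduce an auxiliary coordinate $y$ and the $(n+2)$-dimensional metric
\begin{equation}\label{lift}
d\hat s^2=G_{\alpha\beta}dx^\alpha dx^\beta+g_{IJ}dz^Idz^J,\qquad
G=H(dy+\mathcal A\,dt)^2-\frac{W^2}{H}dt^2 ,
\end{equation}
where $x^\alpha=(t,y)$ and $\det G=-W^2$. Appendix \ref{app:red} shows that the bulk action per unit world volume, and the Lagrangian density of a brane at $z^I=\Phi^I(t,x)$, are
\begin{align}
I_{\rm bulk}&=\frac1{2\kappa^2}\int d^nz\,W\sqrt g\,\Big(\hat R-\frac{2np}{D-2}(\partial\chi)^2\Big),\label{bulk}\\
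L&=\mu\mathcal A-\mu\frac WH\,\Gamma,\qquad
\Gamma=\sqrt{-\det\big(\eta_{\mu\nu}+H\,D_\mu\vec\Phi\cdot D_\nu\vec\Phi\big)},\label{L}
\end{align}
with $D_0=W^{-1}\partial_t$ and $D_i=e^{-a\chi}\partial_i$.

At large transverse radius $r$ we take $g$ to be asymptotically flat and
\begin{equation}\label{falloff}
G\simeq2\,dt\,dy+\varsigma\,dy^2+\frac{h_{\alpha\beta}}{r^k}dx^\alpha dx^\beta,\qquad
W^2\simeq1-\frac{z_h^k}{r^k},\qquad \chi\simeq\frac{\chi_1}{r^k}.
\end{equation}
The value $\varsigma=1$ gives asymptotically flat supergravity. A rescaling shows that a term of the brane effective action with $\kappa^{2l}$ and $2(l+1+j)$ derivatives carries a factor $\varsigma^j$. The moduli theory consists of all the terms with $j=0$, so it is the theory with $\varsigma=0$, and we set $\varsigma=0$ from now on. As a check, put $W=1$, $\chi=0$ and $H=\mathcal A^{-1}=2\kappa^2\mu/(k\Omega r^k)$, the field of one brane at rest. The quartic term of \eqref{L} is then the order $\kappa^2$ interaction of \cite{soup}.

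The energy density above extremality and the world volume pressure follow from the ADM mass and tension. Appendix \ref{app:red} gives
\begin{equation}\label{charges}
\epsilon=\frac{n\Omega}{4\kappa^2}z_h^k,\qquad
\epsilon+P=\frac{k\Omega}{2\kappa^2}\big(z_h^k+2a\chi_1\big).
\end{equation}

\subsection{Near extremal black branes}

In these variables the black brane has $\chi=0$ and
\begin{gather}
G=2\,dt\,dy+H(dy-c\,dt)^2,\qquad g=W^{-2}dr^2+r^2d\Omega_m^2,\qquad W^2=1-\frac{z_h^k}{r^k},\nonumber\\
H=\frac C{r^k},\qquad C=\frac{2\kappa^2\mu N}{k\Omega},\qquad 2c=\frac{z_h^k}{C}.\label{black}
\end{gather}
Its thermodynamics is \cite{soup}
\begin{equation}\label{thermo}
\Big(\frac{4\pi Tz_h}{k}\Big)^2=\frac{z_h^k}{C},\qquad Ts=\frac{2k}{n}\,\epsilon,\qquad P=\frac{n-4}{n}\,\epsilon .
\end{equation}
A soup has no horizon. By \eqref{charges}, however, the coefficient $z_h$ in its falloff is the horizon radius of the black brane with the same energy. Throughout, $T$ and $s$ denote the temperature and entropy density of that black brane.

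\section{Exact relations for the moduli theory}\label{sec:exact}

\subsection{Energy and pressure}

For each brane define
\begin{equation}
l_t=\dot{\vec\Phi}\cdot\frac{\partial L}{\partial\dot{\vec\Phi}},\qquad
l_x=-\partial_i\vec\Phi\cdot\frac{\partial L}{\partial(\partial_i\vec\Phi)} .
\end{equation}
Let $\mathcal K=N\av{l_t}$ and $\mathcal G=N\av{l_x}$, and let $\hat{\mathcal K}$ and $\hat{\mathcal G}$ be their densities with respect to $\sqrt g\,d^nz$.

Differentiating \eqref{L} gives $l_t=\mu WH^{-1}\Gamma\,\mathsf N^{00}$ and $l_x=\mu WH^{-1}\Gamma\sum_i\mathsf N^{ii}$. Here $\mathsf N$ is the projector onto the normal space of the world volume, in an orthonormal frame. This space is spacelike, so $l_t,l_x\ge0$. Moreover $l_x=0$ only if each direction $x^i$ is tangent to the brane. Hence $\mathcal G=0$ if and only if the branes are rigid.

Rescaling $G\to e^{2\omega}G$ leaves $W/H$ and $\mathcal A$ fixed, and changes $L$ by $-\omega(l_t+l_x)$ to first order. Rescaling $g\to e^{2\omega}g$ changes it by $\omega(l_t-l_x)$. The stress tensor of the branes in the metric \eqref{lift} therefore has
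\begin{equation}
W\,T^\alpha{}_\alpha=-\hat{\mathcal K}-\hat{\mathcal G},\qquad W\,T^M{}_M=-2\hat{\mathcal G}.
\end{equation}
The Einstein equations give $\hat R^\alpha{}_\alpha=\kappa^2(T^\alpha{}_\alpha-\frac2nT^M{}_M)$, while $\hat R^\alpha{}_\alpha=-\nabla^2W/W$ with $\nabla$ the connection of $g$. A shift of $\chi$ changes $L$ by $a\,l_x\,\delta\chi$. We obtain
\begin{equation}
\nabla^2W=\kappa^2\Big(\hat{\mathcal K}+\frac{n-4}{n}\hat{\mathcal G}\Big),\qquad
\nabla\cdot(W\nabla\chi)=-\frac{a(D-2)\kappa^2}{2np}\,\hat{\mathcal G}.
\end{equation}
Both left hand sides are divergences. Integrating them determines $z_h^k$ and $\chi_1$, and \eqref{charges} becomes
\begin{equation}\label{virial}
\epsilon=\frac{n\,\mathcal K+(n-4)\,\mathcal G}{2(n-2)},\qquad
P=\frac{n-4}{n}\,\epsilon+\frac{a^2(D-2)}{2np}\,\mathcal G ,
\end{equation}
the second relation applying for $p\ge1$. This is the virial theorem to all orders in $\kappa^2$. As a check, free waves have $\mathcal K=\mathcal G$, and since $a^2(D-2)=2n-2p(n-4)$ we recover $P=\epsilon/p$.

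Rigid soups have exactly the black brane pressure. For $a\neq0$ any other soup has a strictly larger pressure, so it cannot have the black brane as its exterior. For $p=0$ all branes are rigid. We therefore restrict to rigid branes, for which $\chi=0$. When $a=0$ this is an additional assumption.

\subsection{The field outside the soup}\label{sec:hair}

For a rigid brane, \eqref{L} says that $L=-\mu\dot y$, where $\dot y$ is the root of $\hat g_{MN}\dot x^M\dot x^N=0$ with $\dot y+\mathcal A>0$. The brane thus follows a null geodesic of \eqref{lift}, with momentum $\Pi^M\propto\dot x^M$ normalised by $\Pi_y=\mu$ \cite{BBPT}. Its conserved energy is $E=-\Pi_t=l_t-L$. The tensor $WT^{MN}$ is the density of $\dot x^M\Pi^N$, so $T^{MN}$ is traceless and positive semidefinite.

The $\alpha\beta$ Einstein equations are $\nabla\cdot(WG^{-1}\nabla G)^\alpha{}_\beta=-2\kappa^2WT^\alpha{}_\beta$. Their integral is
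\begin{equation}\label{flux}
\begin{pmatrix}h_{ty}&h_{yy}\\ h_{tt}&h_{ty}\end{pmatrix}
=\frac{2\kappa^2N}{k\Omega}\begin{pmatrix}-\av E&\mu\\ \av{EL}/\mu&-\av L\end{pmatrix}.
\end{equation}
Comparing the diagonal entries, and using \eqref{virial} and \eqref{charges}, we find
\begin{equation}\label{EL}
\av E=\av L=\frac{\mathcal K}{2N}=\frac{\mu z_h^k}{2C}>0 .
\end{equation}
Besides $N$ and $\epsilon$, the falloff of $G$ contains just one more parameter,
\begin{equation}
\Delta^2=\frac{\av{EL}}{\av E^2}.
\end{equation}

From here on we assume spherical symmetry, $g=d\varrho^2+r(\varrho)^2d\Omega_m^2$, with a prime denoting $d/d\varrho$. Define
\begin{equation}
\Theta=\tfrac12G^{-1}G',\qquad w=\tr\,\Theta=\frac{W'}W,\qquad \theta=w+m\frac{r'}r,\qquad \sigma=\tr\,\Theta^2-w^2=-2\det\Theta .
\end{equation}
With $p_r$ the radial pressure and $\rho=-T^\alpha{}_\alpha\ge p_r\ge0$, the Einstein equations read
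\begin{align}
(Wr^m\Theta^\alpha{}_\beta)'&=-\kappa^2Wr^m\,T^\alpha{}_\beta,\label{E1}\\
\theta'+\theta^2&=mk/r^2+\kappa^2p_r,\label{E2}\\
\theta^2-\tr\,\Theta^2-m(r'/r)^2&=mk/r^2+2\kappa^2p_r .\label{E3}
\end{align}

Choose a $G$-orthonormal frame transported according to $e'=-\Theta e$. This transport preserves orthonormality, and it commutes with differentiation of $\Theta$ because $\Theta$ commutes with itself. In this frame \eqref{E1} integrates to
\begin{equation}\label{pos}
-Wr^m\,\Theta_{\hat\alpha\hat\beta}(\varrho)=\kappa^2\int_0^\varrho d\varrho\;Wr^m\,T_{\hat\alpha\hat\beta}.
\end{equation}
The right hand side is a positive semidefinite matrix. Raising an index reverses the sign of its determinant, so $\sigma\ge0$ at every radius. Outside the soup $Wr^m\Theta$ is constant and proportional to \eqref{flux}, which gives
\begin{equation}\label{sigmaext}
\sigma=\tfrac12(\Delta^2-1)\,w^2 .
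\end{equation}
Hence $\Delta\ge1$.

If all branes have the same energy then $\Delta=1$ by \eqref{EL}. Conversely suppose that $\Delta=1$. The full integral in \eqref{pos} then has a null vector $e$, with constant components in our frame. Semidefiniteness forces $T(e,e)=0$ at every radius, and then \eqref{pos} gives $\Theta e=0$ everywhere. So $e'=0$, and $e$ is a Killing vector with $\Pi\cdot e=0$ for every brane. As $\Pi_y=\mu$ we may write $e=\partial_t+c\,\partial_y$, and every brane has $E=\mu c$. By \eqref{EL}, $c$ takes its black brane value.

In this case $Ge$ is constant, and so equal to its value at infinity. Therefore, inside the soup as well as outside,
\begin{equation}\label{equal}
G=2\,dt\,dy+H(dy-c\,dt)^2,\qquad W^2=1-2cH .
\end{equation}
This is $-W^2d\tilde t^{\,2}+d\tilde y^2$ with $\tilde t,\tilde y=(ct\mp y)/\sqrt{2c}$, and the branes move at fixed $\tilde y$. The soup is a static star of radiation in $n+1$ dimensions times a line. By Birkhoff's theorem its exterior is \eqref{black}.

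Since the black brane has $\sigma=0$, we conclude that \emph{a spherical rigid soup has the black brane exterior if and only if its branes all have the same energy.} For $\Delta>1$ the exterior is of Fisher--Janis--Newman--Winicour type \cite{JNW}.

\subsection{Horizon size}\label{sec:size}

Set $X=rw/m$ and $Y=r\theta/m$, so that $r'=Y-X$. At the centre $X=0$ and $Y=1$. The trace of \eqref{E1} shows that $Wr^kX$ is nondecreasing, so $X\ge0$. At a thin shell $X$ jumps upwards and $Y$ is continuous. Equations \eqref{E1}--\eqref{E3} give
\begin{align}
rX'&=-X(X+kY)+\kappa^2r^2\rho/m,\label{X}\\
rY'&=-XY+k(1-Y^2)+\kappa^2r^2p_r/m,\label{Y}\\
2XY-nX^2-k(1-Y^2)&=r^2(\sigma+2\kappa^2p_r)/m\;\ge\;0 .\label{con}
\end{align}
By \eqref{Y}, $Y$ cannot reach zero. Eliminating $p_r$ from the last two equations,
\begin{equation}
2rY'=k(1-Y^2)-nX^2-r^2\sigma/m\;\le\;k(1-Y^2),
\end{equation}
so $Y$ cannot rise above one. Then \eqref{con} gives $2XY\ge nX^2$. Altogether
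\begin{equation}\label{range}
0<Y\le1,\qquad 0\le X\le\frac2nY,\qquad r'>0 .
\end{equation}
For $\sigma=0$ the inequality $Y\le1$ is the bound of \cite{And,Wright} in other variables. It extends to all spherical rigid soups because of \eqref{pos}.

Wherever $X>0$, define $\psi>0$ and $\gamma>0$ by
\begin{equation}\label{psigamma}
\cosh\psi=Y+X/k,\qquad \gamma\sinh\psi=mX/k .
\end{equation}
The left hand side of \eqref{con} equals $k(1-\gamma^2)\sinh^2\psi$, so the definition is consistent and $\gamma\le1$. In vacuum, \eqref{X} and \eqref{Y} become
\begin{equation}\label{vac}
\gamma'=0,\qquad r\psi'=-k\sinh\psi,\qquad r'=\cosh\psi-\gamma\sinh\psi,\qquad w=-\gamma\psi' .
\end{equation}
Using \eqref{falloff} and \eqref{sigmaext}, the exterior is therefore
\begin{equation}\label{ext}
W=e^{-\gamma\psi},\qquad \frac{z_h^k}{r^k}=2\gamma\,e^{-\gamma\psi}\sinh\psi,\qquad \gamma^2=\frac{2m}{n+k\Delta^2}.
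\end{equation}

Let $\psi_*=2\,{\rm artanh}(\gamma/m)$, and define a length $\ell$ at each radius where $X>0$ by
\begin{equation}\label{ell}
\ell^k=r^k\,\frac{e^{-\gamma\psi}\sinh\psi}{e^{-\gamma\psi_*}\sinh\psi_*}.
\end{equation}
It follows from \eqref{psigamma} that
\begin{equation}\label{ratio}
\frac{\tanh(\psi/2)}{\tanh(\psi_*/2)}=1-\frac{k(1-Y)}{X}.
\end{equation}
Thus $Y\le1$ means $\psi\le\psi_*$. Since $e^{-\gamma\psi}\sinh\psi$ increases with $\psi$, we have $\ell\le r$.

Outside the soup $\ell$ takes a constant value $R_*$, by \eqref{ext}, and so $R_*\le R_{\rm out}$. In appendix \ref{app:mono} we show that $\ell$ never decreases outwards, and that it starts from a value no smaller than $R_{\rm in}$. Evaluating $R_*$ with \eqref{charges}, we find that every spherical rigid soup obeys
\begin{equation}\label{Rstar}
R_{\rm in}\le R_*\le R_{\rm out},\qquad
\epsilon=\frac{nm\,\gamma^2}{m^2-\gamma^2}\Big(\frac{m-\gamma}{m+\gamma}\Big)^{\gamma}\;\frac{\Omega}{\kappa^2}\,R_*^{\,n-2},
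\end{equation}
with $\gamma$ given by \eqref{ext}.

This is the exact form of the first estimate in \eqref{estimates}. The coefficient divided by $\gamma^2$ decreases from $n/m$ to $m/n$ as $\gamma$ runs from $0$ to $1$, so $R_*^k$ is of order $\Delta^2z_h^k$. Both inequalities are saturated by the thin shells of appendix \ref{app:ex}, which for $n\ge6$ exist for every $\Delta\ge1$. For those dimensions, then, stationarity alone does not imply $\Phi\sim z_h$. The single scale assumption of \cite{soup} is needed, and $\Delta$ measures its failure.

For the rest of this section we consider equal energy soups, which have $\sigma=0$ and $\gamma=1$ in the exterior. Then \eqref{Rstar} gives the upper bound in \eqref{window}.

For the lower bound, note that a brane with angular momentum $J$ has radial momentum
\begin{equation}\label{radial}
\Pi_\varrho^2=\frac{2c\mu^2}{W^2}-\frac{J^2}{r^2},\qquad\text{and}\qquad r\Big(\ln\frac rW\Big)'=Y-nX .
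\end{equation}
In the exterior $Y-nX>0$ precisely beyond the photon sphere, $r_{\rm ph}^k=\frac n2z_h^k$. Suppose that $R_{\rm out}>r_{\rm ph}$. Since $X$ can only jump upwards, $r/W$ is then strictly increasing from slightly inside $R_{\rm out}$ all the way to infinity. A brane in that region can have neither an outer turning point nor a circular orbit, so it is not bound. This is a contradiction. Hence $R_{\rm out}\le r_{\rm ph}$, which is the lower bound in \eqref{window}. As $W$ is nondecreasing, it also follows that
\begin{equation}\label{Wmax}
W^2\le k/n\qquad\text{throughout the soup.}
\end{equation}

The size used in \cite{soup} is the root mean square radius $\Phi=\av{r^2}^{1/2}$. Every brane has the same value $l_t=2\mu c$, because $\dot y=-c$. So the flux of $W$ counts branes, and the fraction of them within radius $r$ is
\begin{equation}
\nu(r)=\frac{2m}{k}\,WX\,\frac{r^k}{z_h^k}\;\le\;q\,\frac{r^k}{z_h^k},\qquad q\equiv\frac{4m}{n\sqrt{nk}},
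\end{equation}
where we used \eqref{range} and \eqref{Wmax}. Then $\av{r^2}\ge z_h^2\int_0^1(\nu/q)^{2/k}d\nu$, and we obtain
\begin{equation}\label{rms}
\sqrt{\frac kn}\;q^{-1/k}\;\le\;\frac{\Phi}{z_h}\;\le\;\Big(\frac n2\Big)^{1/k}.
\end{equation}

\subsection{Strong coupling and temperature}

Putting $\dot y=-c$ in the null condition gives $|\dot{\vec\Phi}|^2=2cW^2$. The expansion parameter of the square root in \eqref{L} is then
\begin{equation}
\frac{H|\dot{\vec\Phi}|^2}{W^2}=1-W^2\ge\frac2n .
\end{equation}
Every brane in the soup is therefore strongly coupled at all times. With \eqref{thermo}, the speed of every brane is exactly
\begin{equation}\label{speed}
|\dot{\vec\Phi}|=\frac{4\pi T}{n-2}\,z_h\,W .
\end{equation}

To compare this with $\pi Tr$ we must control the redshift deep inside the soup. For $\sigma=0$, equations \eqref{Y} and \eqref{con} give $rY'\le X(Y-nX)$. Together with \eqref{radial} this implies
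\begin{equation}
r\Big(\ln\frac r{WY^n}\Big)'\;\ge\;\frac{(Y-nX)^2}{Y}\;\ge\;0 .
\end{equation}
At the photon sphere $W^2=k/n$ and $Y^2=1-m^{-2}$. Since $Y\le1$, every brane obeys
\begin{equation}
\frac rW\le r_{\rm ph}\sqrt{\frac nk}\;\big(1-m^{-2}\big)^{-n/2}.
\end{equation}
Let $v=\av{|\dot{\vec\Phi}|^2}^{1/2}$. The last inequality bounds $v/\Phi$ from below, while \eqref{Wmax} and \eqref{rms} bound it from above:
\begin{equation}\label{freq}
\frac4{\sqrt{nk}}\Big(\frac2n\Big)^{1/k}\big(1-m^{-2}\big)^{n/2}\;\le\;\frac{v}{\pi T\,\Phi}\;\le\;\frac4k\,q^{1/k}.
\end{equation}

So the rate at which the soup moves is tied to the Hawking temperature by the equations of motion. This includes $n=4$, where $T$ is the Hagedorn temperature and the size is arbitrary. Evaluating \eqref{window}, \eqref{rms} and \eqref{freq}, and rounding outwards, gives the following ranges.
\begin{center}
\begin{tabular}{cc|ccc}
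$n$&branes&$R_{\rm out}/z_h$&$\Phi/z_h$&$v/(\pi T\Phi)$\\ \hline
9&D0&1.14--1.24&0.98--1.24&0.37--0.51\\
8&D1, M2&1.14--1.26&0.97--1.26&0.42--0.60\\
6&D3&1.15--1.32&0.89--1.32&0.54--0.91\\
5&D4, M5&1.16--1.36&0.82--1.36&0.64--1.26
\end{tabular}
\end{center}
The bounds on $R_{\rm out}$ are sharp. We do not claim this for the other two columns.

\subsection{Entropy}

For any rigid soup, spherical or not, \eqref{virial} and \eqref{thermo} give $\mathcal K=Ts$. Equivalently,
\begin{equation}\label{entropy}
s=N\,\Big\langle\int_0^{1/T}\frac{\partial L}{\partial\dot{\vec\Phi}}\cdot d\vec\Phi\Big\rangle .
\end{equation}
The Bekenstein-Hawking entropy density, including its coefficient, equals the abbreviated action that the soup accumulates in one thermal period.

This identity is not a count of states, and in fact a rigid soup cannot be a Boltzmann ensemble. By \eqref{EL} a finite fraction of its branes have $E>0$. The surface of any positive energy reaches $r=\infty$, where $E=\frac\mu2|\dot{\vec\Phi}|^2$. A phase space density that depends on $E$ alone therefore cannot be confined to a bounded region. For $p=0$ the kinetic temperature is $\av{l_t}/n=Ts/(nN)$, which is far above $T$ whenever $s\gg N$.

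\section{Discussion}\label{sec:disc}

The mechanical content of the $p$-soup picture survives the inclusion of all orders in $\kappa^2$. Rigid bound states exist for every $n\ge3$ and have the black brane equation of state. When they are spherical and their branes share the energy equally, they produce exactly the black brane field, and all three relations in \eqref{estimates} hold with explicit constants. For $a\neq0$, rigidity and equal energies are also necessary for a spherical soup to have this exterior.

The calculation also shows why the factors of $\pi$ and $\Omega$ come out correctly in \cite{soup}. The radial equations contain neither of them. The sphere volume enters only through Gauss's law, and $\pi$ only through the combination $4\pi T$ in \eqref{thermo}.

Two assumptions of the original argument need to be revised. For dilatonic branes the rule $\partial\Phi\sim\pi T\Phi$ cannot be extended to spatial derivatives in a classical soup, since gradients of that size would change the pressure in \eqref{virial} at leading order. And the reason for \eqref{freq} is not thermal equilibrium of the moduli at temperature $T$. It follows from the dynamics of a soup that sits just outside its own gravitational radius. To the extent that a holographic gauge theory reproduces the moduli theory, our solutions describe states on its Coulomb branch with the energy and pressure of the deconfined phase. They do not account for the entropy of that phase.

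We have not obtained size bounds without spherical symmetry, or for branes with gradients. The latter matters for D3, M2 and M5-branes, where $a=0$ and gradients leave the equation of state unchanged. Nor have we studied stability. Stars of radiation are expected to be unstable \cite{AFT}, so a soup may well be a precursor of the black brane with the same $N$ and $\epsilon$. Following that collapse in the gauge theory seems the natural way to look for the missing states.

\appendix

\section{Appendix: reduction and asymptotic charges}\label{app:red}

Consider a metric $\sum_\mu e^{2b_\mu}\eta_{\mu\mu}(dx^\mu)^2+e^{2\lambda}g$, and let $\Sigma=\sum_\mu b_\mu$. Standard toroidal reduction, with $g_E=e^{2\lambda+2\Sigma/k}g$, gives
\begin{gather}
I_{\rm bulk}=\frac1{2\kappa^2}\int d^nz\sqrt{g_E}\Big(R_E-Q+\tfrac12e^{a\phi-2\Sigma}(\partial\mathcal A)^2\Big),\nonumber\\
Q=\sum_\mu(\partial b_\mu)^2+\frac1k(\partial\Sigma)^2+\frac12(\partial\phi)^2 .
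\end{gather}
For \eqref{ansatz} we have $b_0=\lambda+\ln W-\frac12\ln H$ and $b_i=\lambda+a\chi-\frac12\ln H$. Hence $\Sigma=\ln W-k\lambda$ and $g_E=W^{2/k}g$. Using the value of $a^2$ we find $e^{\Sigma-a\phi/2}=W/H$, which gives \eqref{L}, and
\begin{equation}
Q=\big(\partial\ln W-\tfrac12\partial\ln H\big)^2+\tfrac14(\partial\ln H)^2+\frac1k(\partial\ln W)^2+\frac{2np}{D-2}(\partial\chi)^2 .
\end{equation}
The first three terms, together with $\frac12H^2W^{-2}(\partial\mathcal A)^2$, are exactly what results from reducing $\hat R$ on $t$ and $y$. This proves \eqref{bulk}.

To find the charges, first take $\varsigma=1$. Write the $D$-dimensional metric components as $-1+c_t/r^k$ along $t$ and $1+c_x/r^k$ along $x^i$. From \eqref{ansatz},
\begin{equation}
c_t=z_h^k+u,\qquad c_x=2a\chi_1-u,\qquad u=\frac{k\,h_{yy}+2pa\chi_1}{D-2}.
\end{equation}
Linearised gravity gives the mass density $M$ and tension $\mathcal T$, and Gauss's law gives the charge:
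\begin{equation}
M=\frac{\Omega}{2\kappa^2}(mc_t-pc_x),\qquad
M-\mathcal T=\frac{k\Omega}{2\kappa^2}(c_t+c_x),\qquad
\mu N=\frac{k\Omega}{2\kappa^2}(h_{yy}-h_{ty}).
\end{equation}
Also $\det G=-W^2$ implies $2h_{ty}=h_{tt}-z_h^k$. We define $\epsilon=M-\mu N$ and $P=\mu N-\mathcal T$.

The theory with any $\varsigma>0$ is mapped to the one with $\varsigma=1$ by
\begin{equation}
x^\mu\to x^\mu/\sqrt\varsigma,\quad y\to\sqrt\varsigma\,y,\quad H\to H/\varsigma,\quad \mathcal A\to\varsigma\mathcal A,\quad \mu\to\mu/\varsigma ,
\end{equation}
which leaves \eqref{lift}, \eqref{bulk} and \eqref{L} unchanged. This gives the power counting quoted below \eqref{falloff}, and also
\begin{equation}
\epsilon=\frac{\Omega}{4\kappa^2}\big(nz_h^k+k\varsigma h_{tt}\big),\qquad \epsilon+P=\frac{k\Omega}{2\kappa^2}\big(z_h^k+2a\chi_1\big).
\end{equation}
At $\varsigma=0$ these reduce to \eqref{charges}.

\section{Appendix: the inner edge}\label{app:mono}

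We show that the length $\ell$ defined in \eqref{ell} is nondecreasing. Let $\xi=\cosh\psi_*-\gamma\sinh\psi_*$. Since $d\psi_*/d\gamma=\sinh\psi_*/\gamma$, at fixed $r$ we have
\begin{equation}
k\,\partial_\psi\ln\ell=\coth\psi-\gamma,\qquad k\,\partial_\gamma\ln\ell=\psi_*-\psi-\xi/\gamma .
\end{equation}
The vacuum terms \eqref{vac} leave $\ell$ constant. The matter terms in \eqref{X} and \eqref{Y} add $\kappa^2r(p_r+\rho/k)/m$ to $(\cosh\psi)'$, and $\kappa^2r\rho/k$ to $(\gamma\sinh\psi)'$. Therefore
\begin{equation}\label{mono}
k\,(\ln\ell)'=\frac{\kappa^2r}{m\sinh\psi}\Big(U\,p_r+\frac Vk\,\rho\Big),
\end{equation}
where, with $c_0=1+\xi-\gamma\psi_*$,
\begin{equation}
U=(c_0+\gamma\psi)\coth\psi-\gamma,\qquad V=U+m\,(\psi_*-\psi-\xi/\gamma).
\end{equation}

We have $\xi=1-2k\gamma^2/(m^2-\gamma^2)\ge1-2/n\ge\frac13$ and $\gamma\psi_*\le\ln3<\frac43$. So $c_0>0$, and $\psi\coth\psi>1$ then gives $U>0$. Next,
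\begin{equation}
\partial_\psi V=\frac{\gamma(\sinh\psi\cosh\psi-\psi)-c_0}{\sinh^2\psi}-m<0 ,
\end{equation}
because $\sinh\psi\cosh\psi-\psi\le\sinh^2\psi$. At $\psi=\psi_*$ we use $m/\gamma=(\cosh\psi_*+1)/\sinh\psi_*$ to find $V\sinh\psi_*=\cosh\psi_*-\gamma\sinh\psi_*-\xi=0$. Hence $V\ge0$ for all $\psi\le\psi_*$, and \eqref{mono} is nonnegative.

At a thin shell $X$ increases at fixed $r$ and $Y$. The left hand side of \eqref{con} is concave in $X$, so it stays nonnegative along this segment. The inequality $V\ge0$ then shows that $\ell$ does not decrease there either.

It remains to find the initial value of $\ell$. Let $R_0\ge R_{\rm in}$ be the radius beyond which $X>0$. If $R_0=0$ there is nothing to prove. Otherwise $Y=1$ up to $R_0$, by \eqref{con} and \eqref{range}. Beyond $R_0$, equation \eqref{Y} gives $r(1-Y)'\le X$. Since $Wr^kX$ is nondecreasing and $Wr^k$ is continuous, integrating shows that $(1-Y)/X\to0$ as $r\downarrow R_0$. By \eqref{ratio}, and because $\psi_*\le\ln3$, we get $\psi/\psi_*\to1$ and so $\ell\to R_0$. Thus $R_*\ge R_0\ge R_{\rm in}$.

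\section{Appendix: explicit soups}\label{app:ex}

Each solution below can be given any $\epsilon>0$ by an overall rescaling, and then any $N$ by the boost $t\to\Lambda t$, $y\to y/\Lambda$.

\subsection{Thin shells}

Fix $\Delta\ge1$ and take the exterior \eqref{ext}, with
\begin{equation}
G=-e^{-(\Delta+1)\gamma\psi}d\tilde t^{\,2}+e^{(\Delta-1)\gamma\psi}d\tilde y^2,\qquad \tilde t,\tilde y=(t\mp y)/\sqrt2 .
\end{equation}
Cut it at $\psi=\psi_*$, where $Y=1$ and $X=X_*=4/(m+2+m\Delta^2)$, and glue in flat space. The junction conditions require the surface energy density, the pressure along $\tilde y$ and the pressure along the sphere to be
\begin{equation}
\frac{w}{\kappa^2}\Big(\frac{\Delta+1}2,\ \frac{\Delta-1}2,\ \frac1m\Big).
\end{equation}
This is supplied by two equal populations of null particles, isotropic on the sphere, with velocities $\pm\beta$ along $\tilde y$, where $\beta^2=(\Delta-1)/(\Delta+1)$. The radial force on each particle, averaged over the two sides of the shell, vanishes when $\frac m2(1+\Delta^2)X=2-X$. This holds at $X=X_*$.

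The particles are branes provided that $\Pi_y>0$. We can then rescale each momentum so that $\Pi_y=\mu$, adjusting the number of particles to keep the stress tensor fixed. The condition is $\beta<e^{-\Delta\gamma\psi_*}$, and it holds for $\Delta=1$ in every dimension. For $k\ge4$ it holds for all $\Delta$, since
\begin{equation}
\Delta\gamma\psi_*\le\Delta\gamma\sinh\psi_*=\frac{\Delta mX_*}{k}<\frac4{k\Delta}\le\frac1\Delta<-\ln\beta .
\end{equation}
All these shells have $R_{\rm in}=R_*=R_{\rm out}$. For $\Delta=1$ the shell has $W=k/n$, and \eqref{speed} gives the speed quoted in the introduction.

\subsection{Shells of finite thickness}

The equal energy shell is a limit of soups with no surface layer. Give all branes the same $E$ and $|J|$, and distribute them uniformly over orbital planes and phases. Let $\zeta$ be the cosine of the angle between the velocity and the radial direction. Then \eqref{radial} gives $r\zeta\zeta'=(1-\zeta^2)(Y-nX)$. The time that a brane spends in $d\varrho$ is proportional to $d\varrho/(W\zeta)$, so
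\begin{equation}
\kappa^2\rho=\frac{m}{\delta\,W^2r^m\zeta},\qquad p_r=\zeta^2\rho
\end{equation}
for a constant $\delta>0$.

Put $\zeta=\delta\,\omega$ and $d\varrho=\delta^2\omega\,r\,d\tau$. The equations become a system that is smooth in the unknowns and in $\delta$,
\begin{equation}
\frac{d\omega}{d\tau}=Y-nX+O(\delta^2),\qquad \frac{dX}{d\tau}=\frac{r^{3-n}}{W^2}+O(\delta^2),\qquad \frac{d}{d\tau}(Y,r,W)=O(\delta^2).
\end{equation}
Start at the edge of a flat cavity, with $\omega=X=0$ and $Y=r=W=1$. The difference $\mathcal C$ between the two sides of \eqref{con}, with $\sigma=0$, obeys $r\mathcal C'=-2(X+kY)\mathcal C$. It vanishes initially, and so the constraint holds throughout.

For $\delta=0$ the solution is $X=\tau$ and $\omega=\tau-n\tau^2/2$, which has a simple zero at $\tau=2/n$. By the implicit function theorem this zero persists for small $\delta>0$. It is the outer turning point of the orbits, and there we continue with the vacuum solution. Finally we normalise $W(\infty)=1$ and define $G$ by \eqref{equal}. The density has integrable singularities at the two turning points, and $\delta\to0$ returns the thin shell.

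\subsection{Soups that fill the photon sphere}

With $\sigma=p_r=0$, equations \eqref{X}--\eqref{con} have the constant solution
\begin{equation}
Y=nX=\frac{\sqrt{nk}}m,\qquad \kappa^2\rho=\frac{mk}{n\,r^2}.
\end{equation}
Here $r/W$ is constant, so there is a circular orbit at every radius. This is the null cluster of \cite{RS}. The values of $X$ and $Y$ are those at a vacuum photon sphere. We may therefore insert any thickness of this solution at the photon sphere of one of the equal energy shells above, continue with vacuum, and normalise $W$ again. The result is a soup with a regular centre and $R_{\rm out}=r_{\rm ph}$, which attains the lower bound in \eqref{window}.

\end{document}
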